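\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,framed}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\allowdisplaybreaks

\begin{document}
\title[Subsonic Euler Flows with Mass-Addition]{A Short Proof of the Stability of Subsonic Euler Flows with Mass-Addition in a Two-Dimensional Duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Yuan on existence, uniqueness and stability of stationary subsonic Euler flows with mass-addition in a straight two-dimensional duct. We keep the equations of first order and label each streamline by its point of entry, which does not require conservation of mass. The linearized problem is then solved by two scalar elliptic equations and the Fredholm alternative, and the nonlinear problem by one contraction. We also show that the countable set of rates excluded in the theorem must depend on the length of the duct.
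\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

We study a polytropic gas moving steadily through the duct
\[
\Omega=\{(x,y):\ 0<x<l,\ 0<y<\pi\}
\]
of fixed length $l$, while mass is supplied at the rate $\lambda m(x,y)$ per unit mass of gas. The number $\lambda$ may have either sign. The density $\rho$, pressure $p$ and velocity $\bu=(u,v)$ obey
\begin{equation}\label{euler}
\di(\rho\bu)=\lambda m\rho,\qquad
\di(\rho\bu\otimes\bu)+\grad p=\mathbf 0,\qquad
\di(\rho E\bu)=0 .
\end{equation}
The entropy $s$, sound speed $c$ and total enthalpy $E$ are defined by
\[
p=\kappa_0e^{s/c_\nu}\rho^\gamma,\qquad c^2=\frac{\gamma p}{\rho},\qquad
E=\frac{|\bu|^2}{2}+\frac{c^2}{\gamma-1},
\]
with constants $\gamma>1$ and $\kappa_0,c_\nu>0$. A \emph{flow} always has $\rho,p,u>0$, and it is \emph{subsonic} if $|\bu|<c$. On the entrance $\Sigma_0=\{x=0\}$, the exit $\Sigma_l=\{x=l\}$ and the walls $\{y=0,\pi\}$ we impose
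\begin{equation}\label{bc}
\begin{gathered}
(E,s,v)=(E_0,s_0,v_0)(y)\ \text{ on }\Sigma_0,\qquad p=p_l(y)\ \text{ on }\Sigma_l,\\
v=0\ \text{ on the walls}.
\end{gathered}
\end{equation}

\begin{framed}
\underline{Problem I}: Find a subsonic flow in $\Omega$ satisfying \eqref{euler} and \eqref{bc}.
\end{framed}

If $m=m_b(x)$, a uniform subsonic entrance state $U_b(0)$ with $v=0$ generates a solution $U_b$ of \eqref{euler} that depends on $x$ alone. This \emph{background solution} is a subsonic flow up to a critical length $l_*\in(0,\infty]$; see Section \ref{sec2}. The following is the main theorem of Gao and Yuan \cite{GY}, with a larger uniqueness class. We write $|\cdot|_k$ for the $C^{k,\alpha}$ norm on $\bar\Omega$ or on $[0,\pi]$.

\begin{theorem}[Main theorem]\label{main}
Let the duct $\Omega$, a uniform subsonic state $U_b(0)$ and a positive function $m_b\in C^\infty([0,\infty))$ be given. There is an at most countable set $\mathcal S\subset\mathbb R$ with the following property. Let $\lambda\notin\mathcal S$, suppose that $l<l_*$, and let $\alpha\in(0,1)$. Then there are $\epsilon_0,\delta_0,C>0$, depending only on the background solution (including $\lambda$ and $m_b$), $l$ and $\alpha$, such that if
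\begin{equation}\label{small}
|E_0-E_b(0)|_3+|s_0-s_b(0)|_3+|v_0|_3+|p_l-p_b(l)|_3+|m-m_b|_3\le\epsilon\le\epsilon_0
\end{equation}
and
\begin{equation}\label{compat}
E_0'=s_0'=v_0=v_0''=p_l'=p_l'''=0,\quad \p_ym=0\qquad\text{for }y=0,\pi,
\end{equation}
then there is a unique subsonic flow with these properties:
\begin{itemize}
\item[i)] it satisfies \eqref{euler} and \eqref{bc} pointwise;
\item[ii)] $\p_yE=\p_ys=\p_yp=\p_y^3p=\p_y^2v=0$ on the walls;
\item[iii)] $|E-E_b|_3+|s-s_b|_3+|p-p_b|_3+|v|_3\le C\epsilon$.
\end{itemize}
Moreover, it is the only solution of Problem I with
\begin{equation}\label{class}
|E-E_b|_1+|s-s_b|_1+|p-p_b|_1+|v|_1\le\delta_0 .
\end{equation}
\end{theorem}

\begin{remark}
The condition $v_0(0)=v_0(\pi)=0$ is implicit in \cite{GY}; it is forced by \eqref{bc} for a flow continuous on $\bar\Omega$. The assumption $\p_y^2m=0$ on the walls, made in \cite{GY}, is not needed. The set $\mathcal S$ depends on $l$, as does the set constructed in \cite[Section 5.1]{GY}, although the statement there does not display this. The dependence cannot be removed: Section \ref{sec7} shows that the theorem would be false with one countable set for all lengths.
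\end{remark}

The difficulty is that the subsonic system \eqref{euler} has an elliptic part and a transport part. When mass is conserved, these are usually separated by taking the mass flux as a coordinate and the pressure and the slope of the velocity as elliptic unknowns. This method is due to S.~Chen \cite{Chen}; see also \cite{Yuan,FLY}. For $\lambda\ne0$ the mass flux has no stream function. The proof in \cite{GY}, the only earlier one we know, therefore stays in Eulerian coordinates. It derives a second-order equation for $p$ with six nonlocal terms, solves its linearization by Galerkin approximation, and develops a theory of transport equations in anisotropic H\"older spaces in order to recover the other unknowns.

We avoid these steps by two observations. First, the added mass enters the momentum balance as a force parallel to $\bu$, so the first-order system for $p$ and $w=v/u$ only acquires a term of order zero. Second, streamlines can be straightened without any conservation law, by labelling them with their entrance points. The Jacobian of this map is one derivative less regular than $w$, which is exactly what a coefficient of a first-order system can afford. Transport then becomes integration in $x$, and the feedback of $E$ and $s$ on the elliptic part is a compact operator whose coefficients never have to be computed.

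The individual tools are not new. The pair $(p,w)$ comes from the works just cited, and the labelling is the classical Lagrangian one. We take from \cite{GY} the reflection across the walls, the use of Fourier modes and analyticity in $\lambda$ to exclude a kernel, and the standard device of contracting in a weak norm on a ball of a strong norm. The Fourier and analyticity argument goes back to Liu, Xu and Yuan \cite{LXY}. For related work, see \cite{YZ1,YZ2} on ducts with friction and \cite{XX,CDX} on infinitely long nozzles. No result of these papers is used in our proof, which needs only Schauder theory for scalar equations and basic functional analysis.

Section \ref{sec2} describes the background solutions and Section \ref{sec3} the first-order system. Section \ref{sec4} restates Problem I in streamline coordinates, and Section \ref{sec5} inverts its linearization. Theorem \ref{main} is proved in Section \ref{sec6}. Section \ref{sec7}, on which the proof does not depend, treats the excluded values of $\lambda$.

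\section{Unidimensional background flows}\label{sec2}

We describe a state of the gas by
\[
U=(q,w),\qquad q=(p,Z),\qquad Z=(E,s),\qquad w=v/u .
\]
Then $\rho$, $c$ and the temperature $T=c^2/(\gamma(\gamma-1)c_\nu)$ are functions of $(p,s)$, and
\[
u=\Big[\frac{2}{1+w^2}\Big(E-\frac{c^2}{\gamma-1}\Big)\Big]^{1/2},\qquad v=uw .
\]
Subsonic states with $u>0$ form an open set $\mathcal O\subset\mathbb R^4$. On $\mathcal O$ put
\begin{gather*}
a=\rho u^2,\qquad \beta=1-\frac{u^2}{c^2},\qquad H=(f,h),\\
f=-\frac{(\gamma-1)\rho uE}{\beta c^2},\qquad
h=\Big(-\frac Eu,\ \frac{|\bu|^2-E}{uT}\Big).
\end{gather*}
The functions $u,a,\beta,H$ are real analytic and even in $w$, and $u,a,\beta$ are positive.

A flow with $w=0$ that depends only on $x$ solves \eqref{euler} with $m=m_b$ exactly when $q'=\lambda m_bH(q,0)$. This is a special case of Lemma \ref{decomp} below. Let $Q(t)$, $t_-<t<t_+$, be the maximal solution of
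\[
Q'=H(Q,0),\qquad Q(0)=q_b(0),\qquad (Q,0)\in\mathcal O .
\]
It is real analytic, and the background solution is
\begin{equation}\label{back}
U_b=(q_b,0),\qquad q_b(x)=Q\Big(\lambda\int_0^xm_b(t)\,\dd t\Big).
\end{equation}
The critical length $l_*$ is the supremum of those $x$ for which \eqref{back} is defined. Hence
\[
\Lambda=\{\lambda:\ l<l_*\}=\Big\{\lambda:\ t_-<\lambda\int_0^lm_b\,\dd t<t_+\Big\}
\]
is an open interval containing $0$. From now on $\lambda\in\Lambda$, and a subscript $b$ means evaluation at $U_b(x)$. The momentum equation gives
\begin{equation}\label{mom}
a_b'=-p_b' .
\end{equation}

\section{A first-order decomposition}\label{sec3}

Let $D=\p_x+w\p_y$, so that $\bu\cdot\grad=uD$.

\begin{lemma}\label{decomp}
A subsonic $C^1$ flow solves \eqref{euler} if and only if
\begin{align}
aDw-wDp+(1+w^2)p_y&=0,\label{d1}\\
Dp-\beta^{-1}(aw_y+wp_y)&=\lambda mf,\label{d2}\\
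DZ&=\lambda mh.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Write $\mu=\lambda m$ and
\begin{gather*}
R_0=\frac{uD\rho}{\rho}+\di\bu-\mu,\qquad R_E=uDE+\mu E,\\
\mathbf R=(R^x,R^y)=uD\bu+\frac{\grad p}{\rho}+\mu\bu .
\end{gather*}
The residuals of the three equations \eqref{euler} are $\rho R_0$, $\rho(\mathbf R+R_0\bu)$ and $\rho(R_E+R_0E)$. So \eqref{euler} says that $R_0$, $\mathbf R$ and $R_E$ vanish. The Gibbs relation $T\dd s=\dd(c^2)/(\gamma-1)-\dd p/\rho$ and the identity $Dv=wDu+uDw$ give
\begin{align*}
R_E-\bu\cdot\mathbf R&=uTDs-\mu(|\bu|^2-E),\\
\rho(R^y-wR^x)&=aDw-wDp+(1+w^2)p_y .
\end{align*}
Since $\bu$ and $(-w,1)$ are linearly independent, the equations $\mathbf R=\mathbf 0$, $R_E=0$ are equivalent to \eqref{d1} and \eqref{d3}. Assume that they hold. Then
\[
\frac{uD\rho}{\rho}=\frac{uDp}{\rho c^2}-\frac{(\gamma-1)\mu(|\bu|^2-E)}{c^2},\qquad
\di\bu=Du+uw_y=-\mu-\frac{p_x}{\rho u}+uw_y .
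\]
Using $p_x=Dp-wp_y$ and $(\gamma-1)(|\bu|^2-E)+2c^2=(\gamma-1)E$, we obtain
\[
\rho uR_0=aw_y+wp_y-\beta Dp+\mu\beta f .
\]
Thus $R_0=0$ is equivalent to \eqref{d2}.
\end{proof}

\section{The nonlinear problem in streamline coordinates}\label{sec4}

\subsection{Function spaces}
We normalize the H\"older norms so that $|\cdot|_k$ increases with $k$. The spaces $C^{k,\alpha}$ are Banach algebras. Substitution into a real analytic function is a smooth operation on them, as one sees by expanding in power series.

Let $C_e^k$ (respectively $C_o^k$) consist of the functions in $C^{k,\alpha}(\bar\Omega)$ whose derivatives in the second variable of odd (respectively even) order at most $k$ vanish on the walls. Equivalently, the even (respectively odd) $2\pi$-periodic extension is $C^{k,\alpha}$. The usual parity rules for products and derivatives therefore apply. We use the same notation on $[0,\pi]$. For $k=1,3$ let $C_z^k=C^{k,\alpha}(\bar\Omega)\cap C_e^{k-1}$, with the norm $|\cdot|_k$, and set
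\begin{align*}
\X_k&=C_e^k\times(C_z^k)^2\times C_o^k\ \ni\ (p,Z,w),\\
\Y_k&=C_o^{k-1}\times C_e^{k-1}\times(C_z^k)^2\times C_o^k[0,\pi]\times C_e^k[0,\pi].
\end{align*}
Both product norms are denoted by $\|\cdot\|_k$, and $B_k(\delta)$ is the closed ball in $\X_k$ with centre $U_b$ and radius $\delta$. On the walls, membership in $\X_1$ requires $w=p_y=0$, and membership in $\X_3$ requires in addition $w_{yy}=p_{yyy}=0$ and $Z_y=0$. Leibniz' rule shows that
\begin{equation}\label{prod}
C_z^k\cdot C_o^k\subset C_o^k\qquad(k=1,3).
\end{equation}

\subsection{Problem II}
We now write $(x,\xi)$ for the points of $\bar\Omega$, with $\xi$ the label of a streamline. For $U\in\X_1$ define
\begin{equation}\label{eta}
\eta(x,\xi)=\xi+\int_0^xw(t,\xi)\,\dd t,\qquad \Phi_U(x,\xi)=(x,\eta(x,\xi)).
\end{equation}
Choose $\delta_1\in(0,\frac12]$ so small that all $U\in B_1(\delta_1)$ take values in a fixed compact subset of $\mathcal O$ and satisfy $\eta_\xi\ge\frac12$. Since $w=0$ on the walls, $\Phi_U$ is then a diffeomorphism of $\bar\Omega$ that fixes the entrance and the walls pointwise.

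For $U\in B_k(\delta_1)$, the map $\Phi_U$ extends to a $C^{k,\alpha}$ diffeomorphism of the strip $[0,l]\times\mathbb R$ that commutes with the reflections across the walls. By the chain rule, composition with $\Phi_U$ or $\Phi_U^{-1}$ is bounded on $C^{k,\alpha}(\bar\Omega)$, $C_e^k$, $C_o^k$ and $C_z^k$, uniformly in $U\in B_k(\delta_1)$.

Put $\hat m=m-m_b$, $\hat Z_0=(E_0,s_0)-Z_b(0)$ and $\hat p_l=p_l-p_b(l)$. Define $F(U)$ and $G(U)$ by
\begin{align*}
F_1&=aw_x-wp_x+\frac{(1+w^2)p_\xi}{\eta_\xi},
 &G_1&=0,\\
F_2&=p_x-\frac{aw_\xi+wp_\xi}{\beta\eta_\xi}-\lambda m_bf,
 &G_2&=\lambda(\hat m\circ\Phi_U)f,\\
F_3&=Z-Z_b(0)-\lambda\int_0^xm_bh\,\dd t,
 &G_3&=\hat Z_0+\lambda\int_0^x(\hat m\circ\Phi_U)h\,\dd t,\\
F_4&=(uw)|_{x=0},&G_4&=v_0,\\
F_5&=p|_{x=l}-p_b(l),&G_5&=\hat p_l(\eta(l,\cdot)),
\end{align*}
where $u,a,\beta,f,h$ are evaluated at $U$.

\begin{framed}
\underline{Problem II}: Find $U\in B_1(\delta_1)$ with $F(U)=G(U)$.
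\end{framed}

\begin{lemma}\label{equiv}
An element $U\in B_1(\delta_1)$ solves Problem II if and only if $U\circ\Phi_U^{-1}$ solves Problem I.
\end{lemma}

\begin{proof}
Since $\eta_x=w$, the substitution $y=\eta(x,\xi)$ turns $D$ into $\p_x$ and $\p_y$ into $\eta_\xi^{-1}\p_\xi$. The first two rows are therefore \eqref{d1} and \eqref{d2}. The third is \eqref{d3} together with the entrance values of $E$ and $s$. The last two are the conditions on $v$ at $\Sigma_0$ and on $p$ at $\Sigma_l$. The slip condition is part of the definition of $\X_1$.
\end{proof}

\begin{lemma}\label{est}
For $k=1,3$, the map $F$ is smooth from a neighbourhood of $U_b$ in $\X_k$ to $\Y_k$, and $F(U_b)=0$. Let $L=F'(U_b)$ and $N(U)=F(U)-L(U-U_b)$. After decreasing $\delta_1$, there is a constant $K$, independent of the data satisfying \eqref{small} and \eqref{compat}, such that
\begin{align}
\|N(U)-N(V)\|_k&\le K\delta\|U-V\|_k,&&U,V\in B_k(\delta),\ \delta\le\delta_1,\label{e1}\\
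\|G(U)\|_3&\le K\epsilon,&&U\in B_3(\delta_1),\label{e2}\\
\|G(U)-G(V)\|_1&\le K\epsilon\|U-V\|_1,&&U,V\in B_1(\delta_1).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Let $U\in B_k(\delta_1)$. Because $u,a,\beta,H$ are even in $w$, their values at $U$ belong to $C_z^k$. Also $\eta_\xi\in C_e^{k-1}$. The parity rules, and \eqref{prod} for $F_4$, give $F(U)\in\Y_k$. The map $F$ is built from bounded linear maps (differentiation, restriction, integration in $x$), products and analytic substitutions, so it is smooth. Section \ref{sec2} gives $F(U_b)=0$. Since $N'(U_b)=0$ and $N''$ is bounded near $U_b$, \eqref{e1} follows.

Conditions \eqref{compat} say that $\hat m,\hat Z_0$ are of class $C_z^3$, $v_0$ is of class $C_o^3$, and $\hat p_l$ is of class $C_e^3$. The bounds for composition with $\Phi_U$ now show that $G$ maps $B_k(\delta_1)$ into $\Y_k$ with $\|G(U)\|_k\le K\epsilon$. This contains \eqref{e2}. Finally, let $g$ be $\hat m$, or $\hat p_l$ regarded as a function on $\bar\Omega$. As $\eta=\eta_U$ is affine in $U$,
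\[
g\circ\Phi_U-g\circ\Phi_V=(\eta_U-\eta_V)\int_0^1g_y\circ\Phi_{\theta U+(1-\theta)V}\,\dd\theta .
\]
The $C^{1,\alpha}$ norm of the right side is at most a constant times $|g|_2\|U-V\|_1$. The maps $U\mapsto f(U),h(U)$ are bounded and Lipschitz in $C^{1,\alpha}$ near $U_b$, and \eqref{e3} follows.
\end{proof}

\section{The linearized problem}\label{sec5}

Let $V=(r,W)$, with $r=(P,\zeta)$, be a variation of $(q,w)$, with $q=(p,Z)$. Introduce the $3\times3$ matrix
\[
A(x)=\lambda m_b(x)\,\p_qH(U_b(x)).
\]
In $F$ the factor $1/\eta_\xi$ multiplies only terms that vanish at $U_b$, so its variation does not appear in $L$. Using \eqref{mom} and $\p_wH(U_b)=0$, we find
\begin{equation}\label{lin}
\begin{aligned}
L_1V&=(a_bW)_x+P_\xi,\qquad\qquad
L_2V=P_x-\beta_b^{-1}a_bW_\xi-(Ar)_1,\\
L_3V&=\zeta-\int_0^x(Ar)_{2,3}\,\dd t,\qquad
L_4V=u_b(0)W(0,\cdot),\qquad L_5V=P(l,\cdot).
\end{aligned}
\end{equation}
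Here $(Ar)_1$ is the first component of $Ar$ and $(Ar)_{2,3}$ consists of the other two. All coefficients are smooth functions of $x$ alone.

\subsection{Uniqueness}
For $n=0,1,2,\dots$ consider the linear system
\begin{equation}\label{mode}
r'=Ar+n\beta_b^{-1}\omega\,\mathbf e_1,\qquad \omega'=nP
\end{equation}
for $r=(P,\zeta):[0,l]\to\mathbb R^3$ and $\omega:[0,l]\to\mathbb R$, where $\mathbf e_1=(1,0,0)$. Let $\chi_n(\lambda)$ be the value $P(l)$ for the solution with $r(0)=\mathbf e_1$ and $\omega(0)=0$. Define
\[
\mathcal S=\{\lambda\in\Lambda:\ \chi_n(\lambda)=0\text{ for some }n\ge0\}.
\]

\begin{lemma}\label{inj}
The set $\mathcal S$ is at most countable. If $\lambda\in\Lambda\setminus\mathcal S$, then $L$ is injective on $\X_1$.
\end{lemma}

\begin{proof}
By \eqref{back}, the coefficients of \eqref{mode} extend holomorphically in $\lambda$ to a disc about any point of $\Lambda$, continuously in $x\in[0,l]$. The Picard iterates converge uniformly, so $\chi_n$ is real analytic on the interval $\Lambda$. For $\lambda=0$ we have $A=0$ and $\beta_b$ is constant, whence $\chi_n(0)=\cosh(nl/\sqrt{\beta_b})\ne0$. The zeros of each $\chi_n$ are therefore isolated, and $\mathcal S$ is at most countable.

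Suppose that $V\in\X_1$ and $L_jV=0$ for $j=1,\dots,4$. Put
\[
r_n=(P_n,\zeta_n)=\int_0^\pi r\cos n\xi\,\dd\xi,\qquad
\omega_n=a_b\int_0^\pi W\sin n\xi\,\dd\xi .
\]
Integrating by parts, with $W=0$ on the walls, we see that $(r_n,\omega_n)$ solves \eqref{mode} with $\zeta_n(0)=0$ and $\omega_n(0)=0$. It is thus $P_n(0)$ times the solution that defines $\chi_n$, and
\begin{equation}\label{transfer}
P_n(l)=\chi_n(\lambda)P_n(0).
\end{equation}
If also $L_5V=0$ and $\lambda\notin\mathcal S$, then $P_n(0)=0$ for every $n$. Hence all $r_n$ and $\omega_n$ vanish, and $V=0$.
\end{proof}

\subsection{Existence}
We use the following standard fact on the cylinder $[0,l]\times(\mathbb R/2\pi\mathbb Z)$, which has no corners. Consider a scalar equation $\di(B\grad\phi)=g$ with $B$ smooth, symmetric and positive definite. Prescribe $\phi=0$ on one boundary circle and the conormal derivative on the other. For $k\ge1$, $g\in C^{k-1,\alpha}$ and conormal data in $C^{k,\alpha}$, there is a unique solution in $C^{k+1,\alpha}$, and it depends boundedly on the data. This follows from the Lax--Milgram theorem and Schauder theory up to the boundary \cite[Chapters 6 and 8]{GT}.

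\begin{lemma}\label{iso}
If $\lambda\in\Lambda\setminus\mathcal S$, then $L:\X_k\to\Y_k$ has a bounded inverse for $k=1,3$.
\end{lemma}

\begin{proof}
Write $L=L^0+\mathcal K$, where $\mathcal KV=(0,-(Ar)_1,0,0,0)$. The operator $\mathcal K:\X_k\to\Y_k$ is compact, because $C_z^k$ embeds compactly in $C_e^{k-1}$.

We construct a bounded right inverse $\mathcal R$ of $L^0$. Given $(g_1,\dots,g_5)\in\Y_k$, extend $g_1,g_4$ oddly and $g_2,g_5$ evenly to the cylinder, and solve
\begin{align*}
(\beta_b\phi_x)_x+\phi_{\xi\xi}&=g_1,
 &\beta_b\phi_x|_{x=0}&=\frac{a_b(0)}{u_b(0)}g_4,&\phi|_{x=l}&=0,\\
\psi_{xx}+(\beta_b^{-1}\psi_\xi)_\xi&=-g_2,
 &\psi|_{x=0}&=0,&\psi_x|_{x=l}&=-g_5 .
\end{align*}
The solutions are $C^{k+1,\alpha}$. By uniqueness, $\phi$ is odd and $\psi$ is even. Then
\[
P=\phi_\xi-\psi_x\in C_e^k,\qquad W=\frac{\beta_b\phi_x+\psi_\xi}{a_b}\in C_o^k
\]
satisfy rows $1,2,4,5$ of $L^0V=(g_1,\dots,g_5)$, by substitution.

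For row $3$, write $(Ar)_{2,3}=A_0P+A_1\zeta$ and $g=g_3+\int_0^xA_0P\,\dd t$. The equation becomes $\zeta-\int_0^xA_1\zeta\,\dd t=g$. It is solved by
\[
\zeta=g+\Psi(x)\int_0^x\Psi^{-1}A_1g\,\dd t\in(C_z^k)^2,
\qquad\text{where}\quad\Psi'=A_1\Psi,\quad\Psi(0)=I .
\]
This defines $\mathcal R$.

Now $L\mathcal R=I+\mathcal K\mathcal R$ is a compact perturbation of the identity on $\Y_k$. It is injective, since the right inverse $\mathcal R$ is injective and so is $L$, by Lemma \ref{inj}. By the Fredholm alternative it has a bounded inverse. Hence $L$ is onto, and $L^{-1}=\mathcal R(I+\mathcal K\mathcal R)^{-1}$.
\end{proof}

\section{Iteration and proof of the main theorem}\label{sec6}

\subsection{The contraction}
Let $\lambda\in\Lambda\setminus\mathcal S$. The solutions of Problem II are the fixed points of
\[
\mathcal T(U)=U_b+L^{-1}\big(G(U)-N(U)\big).
\]
Let $K_1$ be the product of $K$ and the larger of the norms of $L^{-1}$ for $k=1,3$. Put
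\[
\delta=\min\Big\{\delta_1,\frac1{4K_1}\Big\},\qquad \epsilon_0=\frac{\delta}{2K_1}.
\]
For $\epsilon\le\epsilon_0$ the set $B=B_3(2K_1\epsilon)$ is contained in $B_3(\delta)\subset B_1(\delta)$, and $K_1\epsilon\le\frac14$. Since $N(U_b)=0$, Lemma \ref{est} yields
\begin{align*}
\|\mathcal T(U)-U_b\|_3&\le K_1(\epsilon+2K_1\epsilon\delta)\le2K_1\epsilon,&&U\in B,\\
\|\mathcal T(U)-\mathcal T(V)\|_1&\le K_1(\epsilon+\delta)\|U-V\|_1\le\tfrac12\|U-V\|_1,&&U,V\in B_1(\delta).
\end{align*}
By the Arzel\`a--Ascoli theorem, $B$ is closed in $\X_1$. Banach's fixed point theorem gives a fixed point $U\in B$. By the second inequality, it is the only fixed point in $B_1(\delta)$.

\subsection{Existence and stability}
By Lemma \ref{equiv}, $U\circ\Phi_U^{-1}$ is a subsonic flow satisfying i). Since $U_b$ depends only on $x$,
\[
U\circ\Phi_U^{-1}-U_b=(U-U_b)\circ\Phi_U^{-1}.
\]
The right side lies in $\X_3$ and has norm at most $C\epsilon$. By \eqref{prod}, the velocity component $v=uw$ of this flow lies in $C_o^3$, and $|v|_3\le C\epsilon$ after enlarging $C$. This proves ii) and iii).

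\subsection{Uniqueness}
Let $\tilde U=(\tilde p,\tilde Z,\tilde w)$ solve Problem I and satisfy \eqref{class}. For small $\delta_0$, the slope $v/u$ is an analytic function of $(p,E,s,v)$ on the range in question, so $|\tilde U-U_b|_1\le C'\delta_0$. Since $\tilde w=0$ on the walls, the solutions of
\[
\eta_x=\tilde w(x,\eta),\qquad\eta(0,\xi)=\xi\in[0,\pi]
\]
exist for $0\le x\le l$ and remain in $[0,\pi]$. They satisfy
\[
\eta_\xi=\exp\int_0^x\tilde w_y(t,\eta(t,\xi))\,\dd t .
\]
These formulas first bound $\grad\eta$ uniformly, and then bound it in $C^{0,\alpha}$. Thus $U(x,\xi)=\tilde U(x,\eta(x,\xi))$ satisfies $|U-U_b|_1\le C''\delta_0$, and $\eta$ is the function \eqref{eta} associated with $U$.

On the walls, \eqref{d1} gives $\tilde p_y=0$. Hence $U\in\X_1$, and $U\in B_1(\delta)$ if $\delta_0$ is small. By Lemma \ref{equiv}, $U$ is the fixed point found above, and this determines $\tilde U=U\circ\Phi_U^{-1}$. Finally, decrease $\epsilon_0$ so that $C\epsilon_0\le\delta_0$. Then iii) implies \eqref{class}, and Theorem \ref{main} is proved. \qed

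\section{The exceptional set and the length of the duct}\label{sec7}

\begin{proposition}
\leavevmode
\begin{itemize}
\item[i)] If $\lambda\in\mathcal S$, the conclusion of Theorem \ref{main} fails.
\item[ii)] Let $m_b\equiv1$. There is a subsonic entrance state such that every $\lambda>0$ belongs to $\mathcal S$ for some length $l<l_*$.
\end{itemize}
In particular, no countable set serves for all lengths.
\end{proposition}

\begin{proof}
i) Suppose that $\chi_n(\lambda)=0$. Take $p_l=p_b(l)+\epsilon\cos ny$ and leave the other data unperturbed. If the conclusion held, there would be solutions $U^\epsilon$ of Problem I with $|U^\epsilon-U_b|_3=O(\epsilon)$. A subsequence of $(U^\epsilon-U_b)/\epsilon$ would converge in $C^2(\bar\Omega)$ to some $V\in\X_1$. Subtract the background equations from \eqref{d1}--\eqref{d3} and \eqref{bc}, divide by $\epsilon$ and pass to the limit. Since $w^\epsilon\p_yU^\epsilon=O(\epsilon^2)$, this gives $LV=(0,0,0,0,\cos n\xi)$. Then $P_n(l)>0$, contradicting \eqref{transfer}.

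ii) Along $Q(t)$, the fluxes $J=p+\rho u^2$ and $\rho uE$ are constant. Put
\[
z=\frac{(\gamma+1)u^2}{2(\gamma-1)E},
\]
so that the flow is subsonic exactly when $z<1$. The definition of $E$ gives $\gamma J=(\gamma-1)\rho E(1+z)$. Hence $u_*=u/(1+z)$ is constant along $Q$, and
\begin{equation}\label{pz}
p=J\Big(1-\frac{2\gamma}{\gamma+1}\,\frac{z}{1+z}\Big).
\end{equation}
Differentiating $\ln z$ and using $E'=-E/u$, we get $(1/z-1)z'=1/u_*$. Therefore, with $z_0=z(0)$,
\begin{equation}\label{tz}
u_*(z-1-\ln z)=t_+-t,\qquad t_+=u_*(z_0-1-\ln z_0).
\end{equation}

Now fix $E$ and $s$ at the entrance and vary the entrance velocity $u_0$. A dot denotes $\p/\p u_0$ at fixed $t$. The number $t_+$ is positive and tends to $0$ as $u_0\to0$, so we can choose a subsonic $u_0$ with $\dot t_+>0$. By \eqref{tz},
\[
\dot u_*(z-1-\ln z)+u_*(1-1/z)\dot z=\dot t_+ .
\]
As $t\uparrow t_+$ we have $z\uparrow1$, so $\dot z\to-\infty$, and $\dot p\to+\infty$ by \eqref{pz}. On the other hand, the Gibbs relation gives $\dot p(0)=-\rho(0)u_0<0$. Thus $\dot p(t_1)=0$ for some $t_1\in(0,t_+)$.

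The function $r(x)=\dot Q(\lambda x)$ solves $r'=Ar$ with $r(0)=\dot p(0)\mathbf e_1$, so $\chi_0(\lambda)=\dot p(\lambda l)/\dot p(0)$. For each $\lambda>0$ this vanishes when $l=t_1/\lambda$, which is less than $l_*=t_+/\lambda$.
\end{proof}

\end{document}
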